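\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\allowdisplaybreaks
\begin{document}

\title[Gaps between fractional parts of real powers]{Gaps between fractional parts of real powers, and chains of linear relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11K06, 11J83; Secondary 11D75, 11J71, 11L15}
\keywords{Gap distribution, higher correlations, real powers, Diophantine inequality.}

\begin{abstract}
For real $\theta>1$ and almost all $\alpha$, the fractional parts of $(\alpha n^\theta)_{n\geq1}$ are known to have Poissonian pair correlation, and their gaps are expected to be exponentially distributed. We prove the latter statement up to an error of $4\exp(-\theta^{2/3}/3000)$. This follows from a result on higher correlations: if $\theta\geq 2\cdot10^4\,\ell^{3/2}$, then for almost all $\alpha$ the correlations of all orders up to $\ell$ are Poissonian, once $o(N)$ of the first $N$ terms have been discarded. Earlier published work on orders $\ell\geq3$ for a fixed exponent $\theta>1$ required $\theta$ to be an integer exceeding $(2\ell)^{4\ell}$. The proof shows that short linear relations among real powers, if they were frequent, could be chained together into long ones. Long relations are then excluded by an interpolation argument.
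\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(y_n)_{n\geq1}$ be a sequence of real numbers. Its first $N$ terms, reduced modulo one, cut the circle $\R/\Z$ into $N$ arcs, which are called the gaps. We write $G_N(s)$ for the proportion of gaps which are longer than $s/N$. For independent, uniformly distributed random points one has almost surely
\begin{equation}\label{expo}
\lim_{N\to\infty}G_N(s)=e^{-s},\qquad s\geq0 .
\end{equation}
The gaps depend on the order in which the points lie on the circle, and so they are usually studied through the correlations, which do not. For $S\subset\{1,\dots,N\}$, $k\geq2$ and bounded intervals $I_2,\dots,I_k$, put
\[
R_k(S,N;I_2,\dots,I_k)=\frac1N\,\#\Big\{n_1,\dots,n_k\in S\text{ distinct}:\ y_{n_i}-y_{n_1}\in \tfrac1N I_i+\Z\text{ for }2\leq i\leq k\Big\}.
\]
The $k$-level correlation is called Poissonian if, for $S=\{1,\dots,N\}$, this tends to $|I_2|\cdots|I_k|$ for all choices of intervals. The case $k=2$ is the pair correlation. If the correlations of all orders are Poissonian then \eqref{expo} holds, and finitely many orders give an approximate form of \eqref{expo}; see \cite{kr}.

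For the sequences $y_n=\alpha n^\theta$ the metric theory of the pair correlation is in good shape. It is Poissonian for almost all $\alpha$ when $\theta\geq2$ is an integer (Rudnick and Sarnak \cite{rs}), when $\theta>1$ is real (Aistleitner, El-Baz and Munsch \cite{aem}), and when $0<\theta<1$ (Rudnick and Technau \cite{rt}). General criteria in terms of the additive energy can be found in \cite{all,aem,kw}, and Hille \cite{hille} has recently treated $\alpha n^2$ for explicit $\alpha$. It is expected that \eqref{expo} also holds for almost all $\alpha$ (see \cite{rs,rsz} for integer exponents), but this is open for every $\theta>1$.

Much less is known about correlations of higher order. Rudnick and Zaharescu \cite{rz} handled all orders for dilates of lacunary sequences. Technau and Yesha \cite{ty} obtained the $k$-level correlation of $(n^\theta)_n$ for almost all sufficiently large $\theta$, so that the exponent is the random parameter. There are deterministic results for exponents close to zero \cite{lt}, with improvements announced in \cite{wang}. For a fixed exponent $\theta>1$, the closest earlier work is due to Lutsko, Rome and Technau \cite{lrt}. They proved that the $\ell$-level correlation of $(\alpha n^d)_n$ is Poissonian for almost all $\alpha$, provided that $d$ is an \emph{integer} with
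\[
d>(2\ell)^{4\ell}.
\]
This reaches orders up to about $\log d/\log\log d$. Their proof counts rational points on diagonal hypersurfaces, and depends on the algebraic geometry of these varieties. For a real exponent, the equations become inequalities and the hypersurfaces are in general transcendental.

In this paper we treat all large real exponents, and we reach orders up to a constant times $\theta^{2/3}$. The price is that a negligible set of terms has to be discarded. The argument is insensitive to shifts of the terms and to a mild thinning of the integers, so we state the result in this generality.

\begin{thm}\label{th1}
Let $\ell\geq2$ be an integer and let $\theta\geq2\cdot10^4\,\ell^{3/2}$ be real. Let $(b_n)_{n\geq1}$ be a strictly increasing sequence of positive integers with $b_n=n^{1+o(1)}$, let $(\psi_n)_{n\geq1}$ be any real sequence, and put $y_n=\alpha b_n^\theta+\psi_n$. Then for almost all $\alpha\in\R$ there are sets $S_N\subset\{1,\dots,N\}$ with $|S_N|=N-o(N)$ such that
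\[
\lim_{N\to\infty}R_k(S_N,N;I_2,\dots,I_k)=|I_2|\cdots|I_k|
\]
for all $2\leq k\leq\ell$ and all bounded intervals $I_2,\dots,I_k$.
\end{thm}

Essentially, the discarded terms are those which lie in a cluster of polynomial size. A deletion of this kind is familiar from the sequence $(\sqrt n)_n$, whose pair correlation becomes Poissonian after removing the squares \cite{emv}. It has no effect on the gap distribution, and the next two theorems concern the full sequence.

\begin{thm}\label{th2}
Under the assumptions of Theorem \ref{th1}, for almost all $\alpha$ and all $s\geq0$ we have
\[
\limsup_{N\to\infty}\big|G_N(s)-e^{-s}\big|\leq\frac{s^{\ell-1}}{(\ell-1)!}.
\]
\end{thm}

In particular, a positive proportion of the gaps are longer than $(\ell-1)/4$ times the average gap. One may take $b_n$ to be the $n$-th prime. One may also take $y_n$ to be a real polynomial of large degree with a typical leading coefficient and arbitrary fixed lower coefficients. The case which motivated this work is the following.

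\begin{thm}\label{th3}
For every real $\theta>1$ and almost all $\alpha\in\R$, the gaps of $(\alpha n^\theta)_{n\geq1}$ satisfy
\[
\limsup_{N\to\infty}\ \sup_{s\geq0}\big|G_N(s)-e^{-s}\big|\leq4\exp\big(-\theta^{2/3}/3000\big).
\]
\end{thm}

For comparison, the same deduction applied to the result of \cite{lrt} gives an error of the shape $d^{-c/\log\log d}$, for integers $d$ only. We stress that Theorem \ref{th3} falls short of the conjecture \eqref{expo} for any fixed $\theta$, and that it has content only when $\theta$ is large. The numerical constants have not been optimized.

\section{Preliminaries}\label{sec_prel}

We fix $\ell$, $\theta$, $(b_n)_n$ and $(\psi_n)_n$ as in Theorem \ref{th1}. Implied constants may depend on these data and on the test intervals, and $N$ is always assumed to be large. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. Put
\[
X=b_N=N^{1+o(1)},\qquad \cX=\Z\cap[X^{1/2},X],\qquad \cA=\{b_1,\dots,b_N\}\cap\cX,
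\]
so that $N\leq X$ and $|\cA|=N+O(X^{1/2})$. For $b=b_n$ we write $y(b)=y_n$.

As in \cite{aem}, we average over $\alpha$ with a Fej\'er kernel. The probability measure $d\mu(\alpha)=(\frac{\sin\pi\alpha}{\pi\alpha})^2d\alpha$ has the same null sets as Lebesgue measure, and
\begin{equation}\label{fejer}
\int_\R e(\alpha\xi)\,d\mu(\alpha)=\max(0,1-|\xi|).
\end{equation}
The symbols $\Prob$ and $\E$ refer to three independent random variables: $\alpha$ with law $\mu$, and $\gamma_1,\gamma_2$ uniformly distributed on $\R/\Z$.

A \emph{relation} on a set $S\subset\cX$ is a vector $j\in\Z^S$ with
\begin{equation}\label{rel}
\sum_{x\in S}j_x=0,\qquad\Big|\sum_{x\in S}j_xx^\theta\Big|<1 .
\end{equation}
Its \emph{height} is $\max|j_x|$. Given a positive integer $P$, we let $M(S)$ be the number of relations on $S$ of height at most $P$, including the zero vector. The first lemma says that relations are the only obstruction to independence.

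\begin{lemma}\label{lem_indep}
Let $S\subset\cA$ have $k\leq2\ell$ elements, let $c:S\to\{1,2\}$ be any map, and let $A_b$, $b\in S$, be arcs of length at most $\lambda$, where $\lambda\geq1/P$. The probability that $y(b)-\gamma_{c(b)}\in A_b$ for all $b\in S$ is at most $M(S)(2\lambda)^k$. If $M(S)=1$, then it equals $\prod_{b}|A_b|+O(\lambda^{k-1}/P)$.
\end{lemma}

\begin{proof}
Let $\varphi_b^-\leq\one_{A_b}\leq\varphi_b^+$ be the Selberg polynomials of degree at most $P$, whose mean values are $|A_b|\mp1/(P+1)$ respectively; see \cite[Chapter 1]{mont}. Since $\varphi_b^+\geq0$, its Fourier coefficients are bounded by its mean, and hence by $2\lambda$. Expand $\E\prod_b\varphi_b^+(y(b)-\gamma_{c(b)})$ into a Fourier series. By \eqref{fejer} and the integration over $\gamma_1,\gamma_2$, only relations on $S$ contribute. This proves the first claim.

If $M(S)=1$, then for the same reason the expectation of any product of trigonometric polynomials of degree at most $P$, one in each variable $y(b)-\gamma_{c(b)}$, is the product of their means. The second claim now follows from
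\[
0\leq\prod_b\varphi_b^+-\prod_b\one_{A_b}\leq\sum_b(\varphi_b^+-\varphi_b^-)\prod_{b'\neq b}\varphi_{b'}^+ .\qedhere
\]
\end{proof}

A direct computation of the variance would require a sharp bound for $\sum_SM(S)$. This sum could be dominated by a few sets which carry very many relations, and we do not estimate it. The next lemma, which is the main arithmetic result of the paper, is a substitute.

\begin{lemma}\label{lem_key}
There is $\delta=\delta(\theta,\ell)\in(0,1/2]$ with the following property. For every large $X$ there is a family of subsets of $\cX$ with at most $2\ell$ elements, called \emph{regular} sets, which is closed under taking subsets, and such that for every $P\leq X^{5/4}$:
\begin{enumerate}
\item[(i)] Every regular set has $M(S)=1$. For each $k\leq2\ell$, all but $O(X^{k-\delta})$ of the $k$-element subsets of $\cX$ are regular.
\item[(ii)] For $0\leq m\leq2\ell-2$ we have
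\[
\sum_{Z,x,y}\big(M(Z\cup\{x,y\})-1\big)\ll PX^{m+1-\delta}.
\]
Here $Z$ runs over the $m$-element subsets of $\cX$, and $x,y$ run over distinct elements of $\cX\setminus Z$ for which both $Z\cup\{x\}$ and $Z\cup\{y\}$ are regular.
\end{enumerate}
\end{lemma}

In Sections \ref{sec_first} and \ref{sec_second} we deduce Theorem \ref{th1} from Lemma \ref{lem_key}. The lemma is proved in Section \ref{sec_key}, and Theorems \ref{th2} and \ref{th3} in Section \ref{sec_gaps}. Section \ref{sec_close} describes the limits of the method.

\section{Proof of Theorem \ref{th1}: The first moment}\label{sec_first}

With $\delta$ from Lemma \ref{lem_key}, we choose
\[
\kappa=\frac{\delta}{8\ell},\qquad\ve=\frac{\kappa}{2^{\ell+1}(\ell+2)},\qquad L=X^\kappa,\qquad W=X^\ve,\qquad P=\lfloor XW\rfloor .
\]
The \emph{window} at $\gamma$ is $V(\gamma)=\{b\in\cA:\|y(b)-\gamma\|\leq W/X\}$. Let $\cB$ be the event that $V(\gamma_1)\cup V(\gamma_2)$ contains a set of at most $2\ell$ elements which is not regular. Let $D_k$ be the number of regular $k$-element subsets of $V(\gamma_1)$.

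\begin{lemma}\label{lem_rare}
We have $\Prob(\cB)\ll X^{-\delta/2}$. Moreover, for every event $\cC$ and every $0\leq k\leq\ell$,
\begin{equation}\label{ui}
\E(D_k\one_{\cC})\ll W^{k+1}\,\Prob(\cC)^{1/2^k}.
\end{equation}
\end{lemma}

\begin{proof}
If $\cB$ occurs, then the union of the two windows contains a minimal non-regular set $S$, say with $k$ elements. There are $O(X^{k-\delta})$ such sets by Lemma \ref{lem_key}(i). If $k=1$ then $M(S)=1$. If $k\geq2$, then all proper subsets of $S$ are regular, so Lemma \ref{lem_key}(ii) with $m=k-2$ gives $\sum_S(M(S)-1)\ll WX^{k-\delta}$. By Lemma \ref{lem_indep},
\[
\Prob(\cB)\ll\sum_{k\leq2\ell}(W/X)^k\,WX^{k-\delta}\ll W^{2\ell+1}X^{-\delta}\ll X^{-\delta/2}.
\]

We prove \eqref{ui} by induction, the case $k=0$ being trivial. Let $Z$ run over the regular $(k-1)$-element subsets of $V(\gamma_1)$, and let $d(Z)$ be the number of $x\in V(\gamma_1)\setminus Z$ for which $Z\cup\{x\}$ is regular. Then $kD_k=\sum_Zd(Z)$. The sum $\sum_Zd(Z)^2$ counts triples $(Z,x,y)$. Separating the terms with $x=y$, and using Lemmas \ref{lem_indep} and \ref{lem_key}, we get
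\[
\E\sum_Zd(Z)^2\ll W^k+(W/X)^{k+1}\big(X^{k+1}+PX^{k-\delta}\big)\ll W^{k+1}.
\]
By the Cauchy--Schwarz inequality, $\E(D_k\one_\cC)\ll\big(\E(D_{k-1}\one_\cC)\big)^{1/2}W^{(k+1)/2}$. This completes the induction.
\end{proof}

Call $b\in\cA$ \emph{crowded} if more than $L$ elements $b'\in\cA$ satisfy $\|y(b')-y(b)\|\leq W/(2X)$. Let $\cA'$ be the set of elements of $\cA$ which are not crowded. It depends on $\alpha$ and $N$ only.

Fix $1\leq k\leq\ell$ and bounded intervals $I_1,\dots,I_k$, and put $\Pi=|I_1|\cdots|I_k|$. Consider the $k$-tuples of distinct elements $x_1,\dots,x_k\in\cA$ with
\begin{equation}\label{hit}
y(x_i)-\gamma\in\tfrac1NI_i+\Z,\qquad1\leq i\leq k .
\end{equation}
Let $F(\gamma)$ be the number of such tuples with all entries in $\cA'$, and let $F^*(\gamma)$ be the number of such tuples whose entries form a regular set. Since $N=X^{1-o(1)}$, condition \eqref{hit} implies $\|y(x_i)-\gamma\|\leq W/(4X)$. This has two consequences. First,
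\begin{equation}\label{Fbound}
F(\gamma)\leq L^k\qquad\text{for all }\gamma .
\end{equation}
Secondly, if $|V(\gamma)|\leq L$, then no $x_i$ satisfying \eqref{hit} is crowded.

By Lemma \ref{lem_key}(i), the number of $k$-tuples of distinct elements of $\cA$ which form a regular set is $N^k(1+O(X^{-\delta/2}))$. By Lemma \ref{lem_indep}, each of them satisfies \eqref{hit} for $\gamma=\gamma_1$ with probability $N^{-k}(\Pi+O(X^{-\ve}))$. Hence $\E F^*(\gamma_1)=\Pi+O(X^{-\ve})$.

Let $\cC$ be the union of $\cB$ and the event $|V(\gamma_1)|>L$. As $\E|V(\gamma_1)|\leq2W$, we have $\Prob(\cC)\ll X^{-\kappa/2}$. Outside $\cB$ we have $F(\gamma_1)\leq F^*(\gamma_1)$, with equality outside $\cC$. Also $F^*(\gamma_1)\leq k!\,D_k$. So \eqref{Fbound} and Lemma \ref{lem_rare} give
\[
\E|F(\gamma_1)-F^*(\gamma_1)|\leq L^k\,\Prob(\cB)+k!\,\E(D_k\one_\cC)\ll X^{-\delta/4}+W^{\ell+1}X^{-\kappa/2^{\ell+1}}\ll X^{-\ve}.
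\]
We conclude that
\begin{equation}\label{first}
\E F(\gamma_1)=\Pi+O(X^{-\ve}).
\end{equation}

\section{Proof of Theorem \ref{th1}: The second moment, and conclusion}\label{sec_second}

Suppose that $\cB$ does not occur and that $\|\gamma_1-\gamma_2\|>2W/X$. Then a tuple counted by $F(\gamma_1)$ and a tuple counted by $F(\gamma_2)$ are disjoint, and together they form a regular set of $2k$ elements. By Lemma \ref{lem_indep}, the expected number of pairs of disjoint tuples with regular union, which satisfy \eqref{hit} at $\gamma_1$ and $\gamma_2$ respectively, is at most $\Pi^2+O(X^{-\ve})$. In the remaining cases we use \eqref{Fbound}. Thus
\begin{equation}\label{second}
\E F(\gamma_1)F(\gamma_2)\leq\Pi^2+O(X^{-\ve})+L^{2k}\big(\Prob(\cB)+4W/X\big)\leq\Pi^2+O(X^{-\ve}).
\end{equation}
Put $Y_N(\alpha)=\int_0^1F(\gamma)\,d\gamma$. From \eqref{first} and \eqref{second} we obtain
\[
\int_\R\big(Y_N(\alpha)-\Pi\big)^2\,d\mu(\alpha)\ll N^{-\ve}.
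\]
This is summable along $N_r=\lfloor r^{2/\ve}\rfloor$. Hence for almost all $\alpha$ we have $Y_{N_r}(\alpha)\to\Pi$, simultaneously for all $k\leq\ell$ and all intervals with rational endpoints. Fix such an $\alpha$, and for $N=N_r$ let $S_N=\{n\leq N:b_n\in\cA'\}$.

Take $I_1=[0,\rho]$ with a small rational $\rho>0$. For $k=1$ we have $Y_N=\rho|S_N|/N$, and so $|S_{N_r}|/N_r\to1$. For $k\geq2$ let $u_i<v_i$ be rational, and abbreviate $R=R_k(S_N,N;[u_2,v_2],\dots,[u_k,v_k])$. The choice $I_i=[u_i,v_i+\rho]$ for $i\geq2$ gives $Y_N\geq\rho R$, and the choice $I_i=[u_i+\rho,v_i]$ gives $Y_N\leq\rho R$. Letting $r\to\infty$ and then $\rho\to0$, we find that $R\to\prod_i(v_i-u_i)$ along $(N_r)_r$.

Finally, put $S_N=S_{N_r}$ for $N_r\leq N<N_{r+1}$. Since $N_{r+1}/N_r\to1$, and since $R_k$ is monotone in each interval, the convergence extends to all $N$ and to all bounded intervals. This proves Theorem \ref{th1}, subject to Lemma \ref{lem_key}.

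\section{Proof of Lemma \ref{lem_key}: Chains of linear relations}\label{sec_key}

A relation of height $J$ has about $P/J$ multiples of height at most $P$. To prove Lemma \ref{lem_key}(ii) we therefore have to show, roughly speaking, that a typical set can be completed in at most $JX^{-\delta}$ ways by one further element to a set carrying a relation of height $J$. For small $J$ this will follow from mean value estimates. For larger $J$ we use the completions as the steps of a walk. If there were about $J$ choices at each step, then after a bounded number of steps there would be more walks than possible endpoints. Two walks with the same endpoint produce a long relation on a typical tuple, and our first task is to rule such relations out.

Note that
\begin{equation}\label{spacing}
|x^\theta-y^\theta|\geq X^{(\theta-1)/2}\qquad\text{for distinct }x,y\in\cX .
\end{equation}
In particular, every non-zero relation has at least three non-zero entries.

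\subsection{Most tuples are independent}
Call $(x_1,\dots,x_R)\in\cX^R$ \emph{dependent} if there is a non-zero $j\in\Z^R$ with
\[
\max_i|j_i|\leq X^{10},\qquad\Big|\sum_ij_ix_i^\theta\Big|\leq X^{10}.
\]
Otherwise call it \emph{independent}. A tuple with a repeated entry is dependent. We use the same words for sets.

\begin{lemma}\label{lem_dense}
Let $D=\lceil\theta\rceil$ and $\eta=1/(4D)$. If $\theta\geq88R$, then the number of dependent tuples in $\cX^R$ is $O(X^{R-\eta})$.
\end{lemma}

As in the method of Bombieri and Pila \cite{bp}, we work with an auxiliary polynomial on a short interval. It is important that the required size of $\theta$ is only linear in $R$.

\begin{proof}
We single out an index with $j_i\neq0$ and fix the other $R-1$ entries of the tuple. It is then enough to prove the following, uniformly in $\omega\in\R^{R-1}$: there are $O(X^{1-\eta})$ integers $x\in\cX$ for which
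\[
|qx^\theta+j\cdot\omega|\leq X^{10}
\]
has a solution $q\in\Z\setminus\{0\}$, $j\in\Z^{R-1}$ with $|q|,|j_i|\leq X^{10}$. Put $H=X^\eta$. We show that an interval $[x_0,x_0+H]$ with $x_0\in\cX$ contains fewer than $2D$ such integers.

Suppose that $x_0+u_1,\dots,x_0+u_{2D}$ are distinct such integers, with solutions $(q_\nu,j^{(\nu)})$. Let
\[
T(u)=\sum_{i=0}^DT_iu^i,\qquad T_i=\binom\theta ix_0^{\theta-i},
\]
be the Taylor polynomial of $(x_0+u)^\theta$. On $[0,H]$ the remainder is $O(H^{D+1}/x_0)=O(1)$. Hence
\[
e_\nu:=q_\nu T(u_\nu)+j^{(\nu)}\cdot\omega\ll X^{10}.
\]

$\bullet$ {\bf Step 1: From many solutions to a polynomial solution.}
By Siegel's lemma, the $D$ equations
\begin{equation}\label{siegel}
\sum_{\nu=1}^{2D}c_\nu q_\nu u_\nu^i=0,\qquad0\leq i<D,
\end{equation}
have a non-zero integer solution with $c_\nu\ll X^{10}H^D$. Put $\Lambda_\nu(u)=\prod_{\nu'\neq\nu}(u-u_{\nu'})$ and
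\[
Q=\sum_\nu c_\nu q_\nu\Lambda_\nu,\qquad U_i=\sum_\nu c_\nu j^{(\nu)}_i\Lambda_\nu,\qquad\Delta=\sum_\nu c_\nu e_\nu\Lambda_\nu .
\]
The polynomials $Q$ and $U_i$ have integer coefficients. All coefficients of $Q$, $U_i$ and $\Delta$ are $O(X^{20}H^{3D})=O(X^{21})$. We have $Q\neq0$, since $Q(u_\nu)=c_\nu q_\nu\Lambda_\nu(u_\nu)$. By \eqref{siegel},
\[
\frac{Q(u)}{\prod_\nu(u-u_\nu)}=\sum_\nu\frac{c_\nu q_\nu}{u-u_\nu}
\]
vanishes to order at least $D+1$ at infinity, so $\deg Q\leq D-1$. It follows that
\begin{equation}\label{identity}
QT+\sum_i\omega_iU_i=\Delta,
\end{equation}
because both sides have degree less than $2D$ and agree at $u_1,\dots,u_{2D}$.

$\bullet$ {\bf Step 2: Removing $\omega$.}
By Dirichlet's theorem there is a positive integer $g\leq X^{44(R-1)}$ such that $\beta=gX^{-\theta/2}$ satisfies $\|\beta\omega_i\|\leq X^{-44}$ for all $i$. Since $\theta\geq88R$ and $x_0\geq X^{1/2}$, we have
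\[
\beta\leq X^{-44},\qquad\beta T_0\geq1 .
\]
Multiplying \eqref{identity} by $\beta$, we find that
\begin{equation}\label{round}
\beta QT=p+r,
\end{equation}
where $p\in\Z[u]$, and $r$ is a polynomial of degree less than $2D$ with coefficients $O(X^{-23})$.

The lowest non-zero coefficient of $\beta QT$ has absolute value at least $\beta T_0\geq1$, so $p\neq0$. On the other hand, $T_i\ll X^2$ for $i>\theta-2$. So the coefficients of $\beta QT$ in degrees exceeding $\deg Q+\theta-2$ are $O(\beta X^{23})=o(1)$, and the corresponding coefficients of $p$ vanish. Therefore
\begin{equation}\label{degree}
\deg p-\deg Q\leq\theta-2 .
\end{equation}

$\bullet$ {\bf Step 3: The differential equation of $x^\theta$.}
Consider the linear operator
\[
\mathcal Lf=(x_0+u)(Qf'-Q'f)-\theta Qf .
\]
We have $\mathcal L(QT)=Q^2\big((x_0+u)T'-\theta T\big)=(D-\theta)T_Du^DQ^2$, where $T_D\ll1$. By \eqref{round}, all coefficients of $\mathcal Lp=\beta\mathcal L(QT)-\mathcal Lr$ are
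\[
\ll\beta X^{42}+X\cdot X^{21}\cdot X^{-23}\ll X^{-1}.
\]
However, the coefficient of $u^{\deg p+\deg Q}$ in $\mathcal Lp$ is the product of the leading coefficients of $p$ and $Q$ with $\deg p-\deg Q-\theta$. By \eqref{degree} it has absolute value at least $2$. This is a contradiction.
\end{proof}

\subsection{A single inequality}
We need two known mean value estimates. For $t\geq1$ let $E_t$ be the number of solutions in $\cX^{2t}$ of
\[
|x_1^\theta+\dots+x_t^\theta-x_{t+1}^\theta-\dots-x_{2t}^\theta|<2 .
\]
Clearly $E_1\leq X$. Robert and Sargos \cite[Theorem 2]{ros} proved an estimate for variables in a dyadic range which implies
\begin{equation}\label{energy}
E_2\ll X^{2+o(1)}+X^{4-\theta+o(1)}\ll X^{2+o(1)};
\end{equation}
the passage to the full range is carried out in \cite[Section 8]{aem}. The second estimate is the critical case of Vinogradov's mean value theorem \cite{bdg,woo}. It states that for $2t=d(d+1)$ the system
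\begin{equation}\label{vino}
u_1^i+\dots+u_t^i=u_{t+1}^i+\dots+u_{2t}^i,\qquad1\leq i\leq d,
\end{equation}
has at most $H^{t+o(1)}$ integer solutions in $[0,H]^{2t}$. Its use for real powers, by way of a Taylor expansion, follows \cite{az,pou}.

\begin{lemma}\label{lem_single}
Let $3\leq k\leq2\ell$. Uniformly in non-zero integers $j_1,\dots,j_k$, the number of $(x_1,\dots,x_k)\in\cX^k$ with $|\sum_ij_ix_i^\theta|<1$ is at most $X^{k-1-\sqrt k/40+o(1)}$.
\end{lemma}

\begin{proof}
Let $\Sigma(\alpha)=\sum_{x\in\cX}e(\alpha x^\theta)$. By \eqref{fejer}, the number in question is at most
\[
2\int_\R\prod_i|\Sigma(j_i\alpha/2)|\,d\mu(\alpha),
\]
and $\int|\Sigma(j\alpha/2)|^{2t}d\mu\leq E_t$ for every integer $j\neq0$. We estimate all but three factors trivially and apply H\"older's inequality. With \eqref{energy} this gives the bound $2X^{k-3}(E_1E_2)^{1/2}\leq X^{k-3/2+o(1)}$, which suffices when $k\leq400$.

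For $k>400$ put $d=\lfloor\sqrt k\rfloor-1$ and $2t=d(d+1)\leq k$. In the same way we get the bound $2X^{k-2t}E_t$. Split $\cX$ into $O(X/H)$ intervals of length at most $H=X^{1/(4d+4)}$. We have $E_t\leq2\int|\Sigma(\alpha/4)|^{2t}d\mu$, so Minkowski's inequality and \eqref{fejer} give
\[
E_t\ll(X/H)^{2t}\max_{x_0\in\cX}\#\Big\{u\in(\Z\cap[0,H])^{2t}:\ \Big|\sum_{\nu\leq t}(x_0+u_\nu)^\theta-\sum_{\nu>t}(x_0+u_\nu)^\theta\Big|<4\Big\}.
\]
Every $u$ counted here solves \eqref{vino}. Indeed, suppose that $i\leq d$ is the first index for which the two sides of \eqref{vino} differ, say by the integer $w\neq0$. By Taylor's formula, the expression inside the absolute value equals
\[
x_0^{\theta-i}\Big(\binom\theta iw+O\big(H^{d+1}/x_0\big)\Big).
\]
This is large, because $H^{d+1}/x_0\leq X^{-1/4}$ and $\theta>d+1$. Hence $E_t\leq X^{2t+o(1)}H^{-t}=X^{2t-d/8+o(1)}$. It remains to note that $d/8\geq1+\sqrt k/40$ for $k>400$.
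\end{proof}

\subsection{Counting walks}
Let $Z\subset\cX$ and $J\geq1$. We define a graph $\Gamma_{Z,J}$ on $\cX\setminus Z$ by joining distinct $x$ and $y$ if $Z\cup\{x,y\}$ carries a relation $j$ of height at most $J$ with $j_xj_y\neq0$.

\begin{lemma}\label{lem_walk}
There is $\delta_0=\delta_0(\theta,\ell)>0$ such that the following holds. Let $0\leq m\leq2\ell-2$ and $1\leq J\leq X^{3/2}$. For each $m$-element set $Z\subset\cX$, let $\Gamma'_Z$ be a subgraph of $\Gamma_{Z,J}$ in which all degrees are at most $J$. Then the total number $\mathcal E$ of edges of the graphs $\Gamma_Z'$ satisfies
\[
\mathcal E\ll JX^{m+1-\delta_0}.
\]
\end{lemma}

Chaining short linear relations into long ones is a device known from coding theory; see for example \cite{km}.

\begin{proof}
Put $K=2\ell$. We distinguish two ranges of $J$.

$\bullet$ {\bf Case 1: $J\leq X^{1/(50\sqrt K)}$.}
Each edge comes from a relation with $k$ non-zero entries, for some $3\leq k\leq m+2\leq K$. There are $O(J^k)=O(X^{\sqrt k/50})$ choices for these entries. By Lemma \ref{lem_single},
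\[
\mathcal E\ll\sum_{k=3}^{m+2}X^{\sqrt k/50}\,X^{m+2-k}\,X^{k-1-\sqrt k/40+o(1)}\ll X^{m+1-1/200}.
\]

$\bullet$ {\bf Case 2: $J>X^{1/(50\sqrt K)}$.}
Let $t$ be the least positive integer with $J^t\geq X^{3/2}$, and put $R=1+tm$. Then
\[
J^t\leq X^3,\qquad t\leq75\sqrt K+1,\qquad R\leq76K^{3/2}.
\]
As $88\cdot76\cdot2^{3/2}<2\cdot10^4$, we have $\theta\geq88R$, so Lemma \ref{lem_dense} applies to $R$-tuples.

A \emph{walk} is a sequence $(x_0,Z_1,x_1,\dots,Z_t,x_t)$ in which $x_{i-1}x_i$ is an edge of $\Gamma'_{Z_i}$ for every $i$. Its \emph{frame} is $(x_0,Z_1,\dots,Z_t)$, which we view as an element of $\cX^R$ by listing each $Z_i$ in increasing order. Let $A$ be the matrix indexed by $\cX$ whose $(x,y)$ entry is the number of $Z$ for which $xy$ is an edge of $\Gamma_Z'$. The inequality of Blakley and Roy \cite{br} states that $\langle A^tv,v\rangle\geq\langle Av,v\rangle^t$ for every symmetric matrix $A$ and unit vector $v$ with non-negative entries. Taking $v$ constant, we see that
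\begin{equation}\label{many}
\#\{\text{walks}\}\geq(2\mathcal E)^t/X^{t-1}.
\end{equation}

We claim that \emph{a walk with an independent frame is determined by its frame and its endpoint $x_t$.} Let $\omega\in\R^R$ be the vector of $\theta$-th powers of the entries of the frame. For the $i$-th step of the walk choose a relation as in the definition of $\Gamma_{Z_i,J}$. Denote its entries at $x_{i-1}$ and $x_i$ by $a_i\neq0$ and $q_i\neq0$. Regard its remaining entries as a vector $j_i\in\Z^R$ supported on the block of coordinates belonging to $Z_i$. Define $\xi_i\in\mathbb Q^R$ by
\begin{equation}\label{recursion}
\xi_0=(1,0,\dots,0),\qquad\xi_i=-\frac{a_i\xi_{i-1}+j_i}{q_i}.
\end{equation}
By induction, using both conditions in \eqref{rel}, we obtain three properties.
\begin{enumerate}
\item[(a)] The vector $\xi_i$ is supported on the blocks of $x_0,Z_1,\dots,Z_i$, and its entries sum to $1$.
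\item[(b)] The vector $q_1\cdots q_i\,\xi_i$ has integer entries of absolute value at most $J^i$.
\item[(c)] We have $|x_i^\theta-\xi_i\cdot\omega|\leq1+J+\dots+J^{i-1}\leq J^i$.
\end{enumerate}

Consider a second walk with the same frame and the same endpoint, and mark its data with primes. The integer vector
\[
j=q_1\cdots q_t\,q_1'\cdots q_t'\,(\xi_t-\xi_t')
\]
has entries of size at most $2J^{2t}\leq X^{10}$, and $|j\cdot\omega|\leq2J^{3t}\leq X^{10}$. Since the frame is independent, $\xi_t=\xi_t'$.

Now suppose that $\xi_i=\xi_i'$ for some $i\geq1$. Comparing the coordinates outside the block of $Z_i$ in \eqref{recursion}, we get $(a_i/q_i)\xi_{i-1}=(a_i'/q_i')\xi_{i-1}'$. Summing the entries shows that $a_i/q_i=a_i'/q_i'\neq0$, and hence $\xi_{i-1}=\xi'_{i-1}$. So $\xi_i=\xi_i'$ for all $i$. By (c) we have $|x_i^\theta-(x_i')^\theta|\leq2X^3$, and \eqref{spacing} gives $x_i=x_i'$. This proves the claim.

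Thus an independent frame belongs to at most $X$ walks. By Lemma \ref{lem_dense} there are $O(X^{R-\eta})$ dependent frames, and by the assumption on the degrees each of them belongs to at most $J^t$ walks. Together with \eqref{many} and $J^t\geq X^{3/2}$, this yields
\[
\mathcal E^t\ll X^{t-1}\big(X^{R+1}+X^{R-\eta}J^t\big)\ll J^tX^{t(m+1)-\eta}.
\]
As $t$ is bounded in terms of $\ell$, the lemma follows.
\end{proof}

\subsection{Choosing the regular sets}
For every power of two $1\leq J\leq X^{3/2}$ and every $Z\subset\cX$ with $|Z|\leq2\ell-2$, choose a subgraph $\Gamma'_{Z,J}$ of $\Gamma_{Z,J}$ which is maximal subject to all degrees being at most $J$. Call a subset of $\cX$ with at most $2\ell$ elements \emph{exceptional} if it is dependent, or if it has the form $Z\cup\{x\}$ where $x$ has degree exactly $J$ in some $\Gamma'_{Z,J}$. Call a set with at most $2\ell$ elements \emph{regular} if none of its subsets is exceptional. Put $\delta=\frac12\min(\delta_0,\eta)$.

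A graph with $E$ edges has at most $2E/J$ vertices of degree $J$, and there are $O(\log X)$ values of $J$. So Lemmas \ref{lem_dense} and \ref{lem_walk} show that there are $O(X^{k-\delta})$ exceptional sets with $k$ elements. The same bound follows for the non-regular sets with $k$ elements. A regular set is independent, so it has $M(S)=1$. This proves (i).

For (ii), let $Z\cup\{x\}$ and $Z\cup\{y\}$ be regular, and let $j,j'$ be non-zero relations on $S=Z\cup\{x,y\}$ of height at most $P$. Then $j_xj_y\neq0$, since both regular sets are independent. The vector $j''=j_x'j-j_xj'$ is supported on $Z\cup\{y\}$, has entries of size at most $2P^2$, and satisfies $|\sum_zj''_zz^\theta|\leq2P$. So it vanishes. Hence the relations counted by $M(S)$ are integer multiples of a single primitive vector, which is itself a relation.

Let the height of this vector lie in $(J/2,J]$, where $J$ is a power of two. Then $J\leq2P\leq X^{3/2}$ and $M(S)-1\leq4P/J$. Moreover $xy$ is an edge of $\Gamma_{Z,J}$. By regularity, both $x$ and $y$ have degree less than $J$ in $\Gamma'_{Z,J}$, so by maximality $xy$ is an edge of $\Gamma'_{Z,J}$. By Lemma \ref{lem_walk}, the sum in (ii) is therefore
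\[
\ll\sum_J\frac PJ\cdot JX^{m+1-\delta_0}\ll PX^{m+1-\delta}.
\]
This completes the proof of Lemma \ref{lem_key}.

\section{Proof of Theorems \ref{th2} and \ref{th3}}\label{sec_gaps}

We use inclusion--exclusion, as in \cite{kr,lrt}. Apart from countably many $\alpha$, the numbers $y_n$ are distinct modulo one. Assume this, as well as the conclusion of Theorem \ref{th1}. For $n\in S_N$ let $\nu(n)$ be the number of $m\in S_N\setminus\{n\}$ with $y_m-y_n\in(0,s/N]+\Z$. Deleting $o(N)$ points affects only $o(N)$ gaps, so
\[
G_N(s)=\frac1N\,\#\{n\in S_N:\nu(n)=0\}+o(1).
\]
Put $r=\ell-1$. Theorem \ref{th1} gives
\[
\frac1N\sum_{n\in S_N}\binom{\nu(n)}i\to\frac{s^i}{i!},\qquad0\leq i\leq r .
\]
By the Bonferroni inequalities, the indicator of $\nu=0$ lies between $\sum_{i\leq r-1}(-1)^i\binom\nu i$ and $\sum_{i\leq r}(-1)^i\binom\nu i$. So every limit point of $G_N(s)$ lies between $\sum_{i\leq r-1}(-s)^i/i!$ and $\sum_{i\leq r}(-s)^i/i!$. The same is true of $e^{-s}$, and the two sums differ by $s^r/r!$. This proves Theorem \ref{th2}.

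For $s\leq r/4$ we have $s^r/r!\leq(e/4)^r<e^{-r/4}$. Since $G_N$ is monotone and $e^{-s}$ is continuous, it follows that
\[
\limsup_{N\to\infty}\ \sup_{s\leq r/4}|G_N(s)-e^{-s}|\leq e^{-r/4}.
\]
For $s>r/4$, both $G_N(s)$ and $e^{-s}$ lie between $0$ and $2e^{-r/4}+o(1)$. Hence
\[
\limsup_{N\to\infty}\ \sup_{s\geq0}|G_N(s)-e^{-s}|\leq2e^{-(\ell-1)/4}.
\]
Now take $b_n=n$, $\psi_n=0$ and $\ell=\lfloor(\theta/(2\cdot10^4))^{2/3}\rfloor$, so that $\ell\geq\theta^{2/3}/750-1$. If $\ell\geq2$, we obtain the bound $2e^{1/2}\exp(-\theta^{2/3}/3000)$. If $\ell<2$, then the bound claimed in Theorem \ref{th3} exceeds $1$. This proves Theorem \ref{th3}.

\section{Closing remarks}\label{sec_close}

Our proof rests on the fact that most sets of $2\ell$ terms carry no non-zero relation of height about $X$. By the pigeonhole principle, every set of more than $\theta+2$ elements of $\cX$ does carry such a relation. So an argument of this type cannot reach orders beyond a constant times $\theta$. A proof of \eqref{expo} for a fixed exponent would have to show that the relations which do exist have no effect on most windows.

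The exponent $3/2$ arises from balancing the two cases in Lemma \ref{lem_walk}. Write $J=X^h$. Lemma \ref{lem_single} saves a factor $X^{c\sqrt\ell}$, which pays for the choice of the coefficients as long as $h\ll\ell^{-1/2}$. For larger $h$ the walks have about $1/h$ steps, and their frames have about $\ell/h$ entries. A saving of $X^{ck}$ in Lemma \ref{lem_single}, valid for $k\ll\theta$, would lead to a linear threshold.

{\bf Open Problem 1:} Prove Theorem \ref{th1} under the assumption $\theta\geq C\ell$, for an absolute constant $C$.

We have not shown that crowded terms are absent, only that they are few. To control their contribution to the correlations, one would need information on events of probability about $1/N$, while Lemma \ref{lem_rare} saves only a small power of $N$.

{\bf Open Problem 2:} Show that one may take $S_N=\{1,\dots,N\}$ in Theorem \ref{th1}, in the same range $\theta\gg\ell^{3/2}$.

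{\bf Open Problem 3:} Find one exponent $\theta>1$ for which $(\alpha n^\theta)_{n\geq1}$ satisfies \eqref{expo} for almost all $\alpha$, or at least in measure.

\end{document}
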